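\documentclass[reqno,12pt,twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{\Large On a problem of Erd\H{o}s related to infinite deletions from asymptotic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} For an integer $h\ge2$, let $\varphi(h)$ be the least $k$ such that every asymptotic basis of order $h$ becomes an asymptotic basis of order $k$ after the deletion of a suitable infinite subset. In 1998, Erd\H{o}s asked whether $\varphi(h)\le h+1$. This was recently shown to be true for $h=2$ and false for $h\ge3$, where the known lower bound is $h+2$. We prove that
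\[
 2h-1\le\varphi(h)\le2h
\]
for every $h\ge2$. This determines the number of summands needed in Erd\H{o}s's problem to within one.

\section{Introduction}

We write $\Nzero$ for the set of nonnegative integers and $\Z_q$ for the group of residues modulo $q$. If $A$ is a subset of an abelian group, then $hA$ denotes the set of sums of exactly $h$ elements of $A$, with repetitions allowed, and $0A=\{0\}$. A set $A\subseteq\Nzero$ is an \emph{asymptotic basis of order $h$} if $\Nzero\setminus hA$ is finite. Such a set is also an asymptotic basis of every larger order.

Deleting elements from a basis may increase the number of summands that are needed. In 1980, Erd\H{o}s and Nathanson \cite{EN80} proved that no set is simultaneously a minimal asymptotic basis of orders $2$, $3$ and $4$. In 1998, Grekos \cite{Grekos} studied the least integer $S(h)$ such that, for every asymptotic basis $A$ of order $h$, the set $A\setminus\{a\}$ is an asymptotic basis of order $S(h)$ for all but finitely many $a\in A$. In 2004, Cassaigne and Plagne \cite{CP} proved that $h+1\le S(h)\le2h$ and $S(2)=3$. See \cite{BGL,LLP} for extensions to groups and semigroups.

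In 1998, Erd\H{o}s \cite{Erdos} asked about deleting infinitely many elements at once. His question is Problem 881 in \cite{Bloom}.\\
{\bf Erd\H{o}s's Problem.}
Let $A$ be an asymptotic basis of order $h$ which loses this property whenever an infinite subset is deleted. Must there be an infinite set $B\subseteq A$ such that $A\setminus B$ is an asymptotic basis of order $h+1$?

Let $\varphi(h)$ be the least $k$ such that every asymptotic basis $A$ of order $h$ has an infinite subset $B$ for which $A\setminus B$ is an asymptotic basis of order $k$. A basis which does not satisfy the hypothesis of the problem trivially satisfies its conclusion. So the problem asks whether $\varphi(h)\le h+1$.

In 2026, Lee \cite{Lee} gave an affirmative answer for $h=2$, and so $\varphi(2)=3$. Guillabert and Camelo \cite{GC} gave a negative answer for $h=17$, and Yan \cite{Yan} gave a negative answer for every $h\ge3$. Yan's theorem shows that $\varphi(h)\ge h+2$ for $h\ge3$. These results leave open how many additional summands are needed. We do not know of an earlier upper bound for $\varphi(h)$ when $h\ge3$.

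We show that the order must essentially be doubled, and that doubling it is enough.

\begin{theorem}\label{thm1}
For every integer $h\ge2$, there is a set $A\subseteq\Nzero$ with $hA=\Nzero$ and the following property. Every infinite subset of $A$ contains a set $D$ of $2h-1$ positive integers such that $A\setminus D$ is not an asymptotic basis of order $2h-2$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $h\ge2$ and $n_0\ge0$ be integers, and let $A\subseteq\Nzero$ be such that $hA$ contains every integer $n\ge n_0$. Then there is an infinite set $B\subseteq A$ of positive integers such that $2h(A\setminus B)$ contains every integer $n\ge2n_0$.
\end{theorem}

\begin{corollary}\label{cor1}
For every integer $h\ge2$, we have $2h-1\le\varphi(h)\le2h$.
\end{corollary}

The lower bound agrees with Lee's value for $h=2$ and with Yan's bound for $h=3$, and it improves Yan's bound for every $h\ge4$. We have not been able to decide between $2h-1$ and $2h$ when $h\ge3$. Both theorems also hold for sums of at most $h$ elements. Indeed, in Theorem~\ref{thm1} we have $0\in A\setminus D$, and Theorem~\ref{thm2} may be applied to $A\cup\{0\}$.

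The set in Theorem~\ref{thm1} is built in consecutive blocks. Each block creates one missing sum for one item of a list in which every item recurs infinitely often. This scheme goes back to Erd\H{o}s and Nathanson \cite{EN75} and is used for higher orders in \cite{Chen,GC,Yan}. From Yan \cite{Yan} we take the idea of choosing the deleted element separately for each integer that requires one. To reach order $2h-2$ we have to control equations with $h-1$ summands on each side in a basis of order $h$. We do this by congruences, starting from the difference covers of Haight \cite{Haight} and Ruzsa \cite{Ruzsa}. In the proof of Theorem~\ref{thm2}, the deleted summands are absorbed by an auxiliary integer, as in the treatment of a single deleted element in \cite{BGL,LLP}.

\section{Lemmas}

Fix $h\ge2$. Intervals $[u,v]$ are intervals of integers. The first lemma is a form of Haight's theorem \cite{Haight}. Since we need control of the prime factors of the modulus, we include a proof, which follows Ruzsa \cite{Ruzsa}.

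\begin{lemma}\label{lem1}
Let $N\ge t\ge1$ be integers. There are an integer $q$, all of whose prime factors exceed $N$, and a set $H\subseteq\Z_q$ such that
\[
 H-H=\Z_q,\qquad 0\notin tH.
\]
\end{lemma}

\begin{proof}
For $k=0,1,\ldots,t$, we construct a modulus $M_k$, with all prime factors greater than $N$, and a map $\beta_k:\Z_{M_k}\to\Z_{M_k}$ such that
\begin{equation}\label{eq1}
 \sum_{j=1}^t\bigl(\beta_k(y_j)+\varepsilon_jy_j\bigr)\ne0
\end{equation}
whenever $\varepsilon_1,\ldots,\varepsilon_t\in\{0,1\}$ and $y_1,\ldots,y_t\in\Z_{M_k}$ take at most $k$ distinct values. For $k=0$ the condition is empty, and we take $M_0=1$.

Suppose that $k<t$ and that $M_k,\beta_k$ have been constructed. Consider the sequences $\omega$ of $t$ pairs from $\Z_{M_k}\times\{0,1\}$ whose first entries take exactly $k+1$ distinct values. Assign to them distinct primes $p_\omega>N$ not dividing $M_k$, and put
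\[
 M_{k+1}=M_k\prod_\omega p_\omega.
\]
Let $y\in\Z_{M_{k+1}}$, and let $\bar y$ be its reduction modulo $M_k$. We define $\beta_{k+1}(y)$ by the Chinese remainder theorem. Modulo $M_k$ it is $\beta_k(\bar y)$. If $\bar y$ is the first entry of exactly $a\ge1$ pairs of $\omega$, and exactly $a'$ of these have second entry $1$, we require that
\[
 a\beta_{k+1}(y)+a'y\equiv1\pmod{p_\omega}.
\]
This is possible since $a\le t<p_\omega$. If $\bar y$ does not occur in $\omega$, we require that $\beta_{k+1}(y)\equiv0\pmod{p_\omega}$.

Let $y_1,\ldots,y_t\in\Z_{M_{k+1}}$ take at most $k+1$ values. If their reductions take at most $k$ values, then the sum in \eqref{eq1}, formed with $\beta_{k+1}$, is nonzero modulo $M_k$. Otherwise the pairs $(\bar y_j,\varepsilon_j)$ form one of the sequences $\omega$, and $\bar y_i=\bar y_j$ implies $y_i=y_j$. The sum is then congruent to $k+1$ modulo $p_\omega$, and so it is again nonzero. This finishes the induction.

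Now take $q=M_t$ and
\[
 H=\{\beta_t(y):y\in\Z_q\}\cup\{\beta_t(y)+y:y\in\Z_q\}.
\]
Then $H-H=\Z_q$, and \eqref{eq1} gives $0\notin tH$. This proves Lemma~\ref{lem1}.
\end{proof}

Given a positive integer $Q$, a \emph{label} is a triple $(\ell,i,r)$ with $\ell\in\{h-1,h\}$, $1\le i\le\ell$ and $r\in\Z_Q$. A sequence of labels is \emph{complete} if it contains all of $(\ell,1,r),\ldots,(\ell,\ell,r)$ for some $\ell$ and $r$.

\begin{lemma}\label{lem2}
Let $Q\ge1$ and $K\ge0$ be integers. There are an integer $q>\max\{K,1\}$ coprime to $Q$ and maps $g_\lambda:\Z_q\to\Z_q$, one for each label $\lambda$, with the following properties.

{\rm(i)} For all $\ell$, $r$ and $y\in\Z_q$, we have
\begin{equation}\label{eq2}
 \sum_{i=1}^{\ell}g_{(\ell,i,r)}(y)=y.
\end{equation}

{\rm(ii)} Let $\lambda_1,\ldots,\lambda_d$ and $\mu_1,\ldots,\mu_{d'}$ be two sequences of labels, neither of them complete, with $d,d'\ge0$ and $d+d'\le2h$. If $y_j,y_j'\in\Z_q$, $c\in[-K,K]$ and
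\begin{equation}\label{eq3}
 \sum_{j=1}^{d}g_{\lambda_j}(y_j)-\sum_{j=1}^{d'}g_{\mu_j}(y_j')\equiv c\pmod q,
\end{equation}
then $c=0$ and $d=d'$.
\end{lemma}

\begin{proof}
Fix two sequences as in (ii) and an integer $c\in[-K,K]$ such that $c\ne0$ or $d\ne d'$. Let $N\ge\max\{K,Q,2h\}$. We shall find a modulus, with all prime factors greater than $N$, and maps satisfying \eqref{eq2} for which \eqref{eq3} has no solution. This suffices. There are only finitely many choices of the two sequences and $c$, so we may take the resulting moduli pairwise coprime and combine the maps by the Chinese remainder theorem.

Call a pair $(\ell,r)$ \emph{full} if each of the labels $(\ell,1,r),\ldots,(\ell,\ell,r)$ occurs in at least one of the two sequences. If $(\ell,r)$ is not full, choose an index $i_0$ such that $(\ell,i_0,r)$ occurs in neither sequence. For a residue $\theta$ to be specified, put
\begin{equation}\label{eq4}
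 g_{(\ell,i_0,r)}(y)=y-(\ell-1)\theta,\qquad g_{(\ell,i,r)}(y)=\theta\quad(i\ne i_0).
\end{equation}

Suppose first that no pair is full. Let $q>N$ be a prime. The left side of \eqref{eq3} is the constant $(d-d')\theta$. We take $\theta=0$ if $c\ne0$, and $\theta=1$ if $c=0$. In both cases \eqref{eq3} is impossible.

Suppose next that some pair is full. Since neither sequence is complete, for each full pair $(\ell,r)$ we can choose a label $(\ell,i_1,r)$ occurring only in the first sequence and a label $(\ell,i_2,r)$ occurring only in the second. Let $t$ be the total number of occurrences of all the chosen labels, so that $1\le t\le2h$. Take $q$ and $H$ from Lemma~\ref{lem1}. Since $t$ is invertible modulo $q$, after translating $H$ we have
\[
 H-H=\Z_q,\qquad c\notin tH.
\]
For each full pair and each $y\in\Z_q$, choose
\[
 g_{(\ell,i_1,r)}(y)\in H,\qquad g_{(\ell,i_2,r)}(y)\in-H
\]
with sum $y$, and put $g_{(\ell,i,r)}(y)=0$ for the other indices $i$. For the remaining pairs use \eqref{eq4} with $\theta=0$. Then \eqref{eq2} holds, and the left side of \eqref{eq3} always lies in $tH$. Hence \eqref{eq3} is impossible. This proves Lemma~\ref{lem2}.
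\end{proof}

We now apply Lemma~\ref{lem2} repeatedly. Put $Q_0=1$ and $T_0=0$. For $u\ge1$, let $q_u$ and $g^{(u)}_\lambda$ be given by Lemma~\ref{lem2} with $Q=Q_{u-1}$ and $K=2hT_{u-1}$, and put
\[
 Q_u=Q_{u-1}q_u,\qquad T_u=4hQ_u.
\]
The moduli $q_u$ are pairwise coprime, and $T_u\ge2T_{u-1}$.

A \emph{term of level $0$} is an integer in $[0,T_1-1]$. For $u\ge1$, $\ell\in\{h-1,h\}$, $1\le i\le\ell$ and $s\in\Nzero$, a \emph{term of level $u$ and type $(\ell,i,s)$} is an integer $a$ such that $Q_u\le a<T_{u+1}$ and
\begin{equation}\label{eq5}
 a\equiv g^{(\nu)}_{(\ell,\,i,\,s\bmod Q_{\nu-1})}(s\bmod q_\nu)\pmod{q_\nu}\qquad(1\le\nu\le u).
\end{equation}
The level and the type are part of the data of a term, so different terms may have the same value. Sums, equations and congruences between terms refer to their values. A term is \emph{short} if its type has $\ell=h-1$.

\begin{lemma}\label{lem3}
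Let $u\ge1$, $\ell\in\{h-1,h\}$ and $T_u/2\le s<T_{u+1}$. Then
\[
 s=a_1+\cdots+a_\ell,
\]
where $a_i$ is a term of level $u$ and type $(\ell,i,s)$.
\end{lemma}

\begin{proof}
For $i<\ell$, choose $a_i\in[Q_u,2Q_u-1]$ satisfying \eqref{eq5}. Put $a_\ell=s-a_1-\cdots-a_{\ell-1}$. By \eqref{eq2}, the integer $a_\ell$ also satisfies \eqref{eq5}. Moreover,
\[
 T_{u+1}>s\ge a_\ell\ge2hQ_u-2(h-1)Q_u\ge Q_u.
\]
This proves Lemma~\ref{lem3}.
\end{proof}

An integer $u\ge2$ is a \emph{cut} for a family of terms if none of them has level $u-1$. The terms of level at least $u$ are then called \emph{high}, and those of level at most $u-2$ are called \emph{low}. Any $j+1$ consecutive integers greater than $1$ include a cut for a given family of $j$ terms.

\begin{lemma}\label{lem4}
Let $x_1,\ldots,x_d,y_1,\ldots,y_{d'}$ be terms with $d,d'\ge0$ and $d+d'\le2h$. Let $u$ be a cut for them, and suppose that
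\[
 x_1+\cdots+x_d\equiv y_1+\cdots+y_{d'}\pmod{Q_u}.
\]
Then at least one of the following holds.

{\rm(a)} For some $\ell\in\{h-1,h\}$, one side contains high terms of types $(\ell,1,s_1),\ldots,(\ell,\ell,s_\ell)$ whose sum is congruent to $s_1$ modulo $Q_{u-1}$.

{\rm(b)} The two sides have the same number of high terms, and the sums of their low terms are equal.
\end{lemma}

\begin{proof}
Give a high term of type $(\ell,i,s)$ the label $(\ell,i,s\bmod Q_{u-1})$. Suppose that the labels on one side form a complete sequence. Then this side contains high terms of types $(\ell,1,s_1),\ldots,(\ell,\ell,s_\ell)$ with
\[
 s_1\equiv\cdots\equiv s_\ell\pmod{Q_{u-1}}.
\]
By \eqref{eq2} and \eqref{eq5}, their sum is congruent to $s_1$ modulo $q_\nu$ for every $\nu\le u-1$. Thus (a) holds.

Otherwise, let $c$ be the sum of the low terms on the right minus the sum of the low terms on the left. Every low term is less than $T_{u-1}$, so $|c|\le2hT_{u-1}$. By \eqref{eq5} with $\nu=u$, the high terms give a congruence of the form \eqref{eq3} modulo $q_u$. Lemma~\ref{lem2}(ii) now yields (b). This proves Lemma~\ref{lem4}.
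\end{proof}

\section{Proof of Theorem~\ref{thm1}}

For $k\ge0$, \emph{block $k$} consists of the levels in $[8hk,8h(k+1)-1]$. Put
\[
 v_k=8hk+3h,\qquad w_k=8hk+5h.
\]
A term lies in the block which contains its level. Two terms are \emph{near} each other if the indices of their blocks differ by at most $h$. A set of $2h-1$ terms is \emph{separated} if the indices of their blocks exceed $h$ and differ pairwise by more than $2h$. Any term is near at most one member of a separated set. There are countably many separated sets, so we can fix a sequence $D_1,D_2,\ldots$ of separated sets in which each of them appears infinitely often.

We go through the integers $m=0,1,2,\ldots$ in order and \emph{select} some terms for each of them. We say that $m$ has level $u$ if $T_u\le m<T_{u+1}$. All terms selected for $m$ will have the same level as $m$. For $k\ge1$, put
\begin{align*}
 F_k&=\{\text{selected terms of level less than }8hk\},\\
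 W_k&=\{\text{selected terms of level less than }w_k\}\cup\{\text{all terms of level at least }w_k\}.
\end{align*}
Both sets are determined before any integer of level $w_k$ is reached. Every selected term belongs to $W_k$. Block $k\ge1$ is \emph{active} if $D_k\subseteq F_k$.

Suppose that block $k$ is active and that the level of $m$ lies in $[w_k,8h(k+1)-1]$. We call such an integer $m$ \emph{critical} if there are $z_1,\ldots,z_{h-2}\in W_k$ with
\begin{equation}\label{eq6}
 m+z_1+\cdots+z_{h-2}\equiv0\pmod{Q_{w_k}}.
\end{equation}
For each critical $m$, fix one such choice of $z_1,\ldots,z_{h-2}$. A term $b\in D_k$ is \emph{obstructed} for $m$ if
\begin{equation}\label{eq7}
 m-b\equiv f+y_1+\cdots+y_{h-2}\pmod{Q_{v_k}}
\end{equation}
for some $f\in F_k$ and $y_1,\ldots,y_{h-2}\in W_k$. It is \emph{available} for $m$ if it is not obstructed and is not near any of $z_1,\ldots,z_{h-2}$.

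The selection for an integer $m$ of level $u$ is as follows.
\begin{itemize}
\item[(R0)] If $u=0$, select $m$ as a term of level $0$.
\item[(R1)] If $m$ is critical and some $b\in D_k$ is available, choose one such $b$. Select terms of level $u$ and types $(h-1,i,m-b)$, $1\le i\le h-1$, whose sum is $m-b$.
\item[(R2)] In all other cases, select terms of level $u$ and types $(h,i,m)$, $1\le i\le h$, whose sum is $m$.
\end{itemize}
These terms exist by Lemma~\ref{lem3}. For (R1), note that $b<T_{8hk}\le T_u/2$.

Let $A$ be the set of values of all selected terms. Then $0\in A$, and each of the three rules gives $m\in hA$. Hence
\[
 hA=\Nzero.
\]
Short terms are selected only by (R1). Therefore, if a selected term in block $k$ has type $(h-1,i,s)$, then its level is at least $w_k$ and
\begin{equation}\label{eq8}
 s\not\equiv f+y_1+\cdots+y_{h-2}\pmod{Q_{v_k}}\qquad(f\in F_k,\ y_1,\ldots,y_{h-2}\in W_k).
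\end{equation}

We first show that an equation with at most $h-1$ selected terms on each side splits at every block that it misses.

\begin{claim}\label{cl1}
Let $j\le h-1$, and let $x_1+\cdots+x_j=y_1+\cdots+y_j$ be an equation between selected terms. Suppose that none of the terms lies in block $k$, where $k\ge1$. Then the terms lying before block $k$ on the two sides are equal in number and in sum.
\end{claim}

\begin{proof}
We use induction on $j$. We may assume that some term lies before block $k$, since otherwise there is nothing to prove.

Suppose that no term of the equation lying after block $k$ is short. Apply Lemma~\ref{lem4} with the cut $u=8hk+1$. No high term is short and neither side has $h$ terms, so (a) is impossible. Then (b) gives the assertion.

Otherwise, let $e>k$ be the last block containing a short term of the equation. Choose a cut $u\in[v_e+1,w_e]$ and apply Lemma~\ref{lem4}. If (a) holds, then $\ell=j=h-1$ and one side consists of short high terms. These lie in block $e$, and their sum is congruent to $s_1$ modulo $Q_{v_e}$, where $(h-1,1,s_1)$ is the type of one of them. The other side consists of $h-1$ terms of $W_e$. It contains a term lying before block $k$, and this term belongs to $F_e$. This contradicts \eqref{eq8}.

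Thus (b) holds, and the low terms form an equation with equally many terms on each side. This equation is shorter than the original one, because a short term in block $e$ has level at least $w_e\ge u$. It still contains all the terms lying before block $k$. The assertion follows from the induction hypothesis.
\end{proof}

\begin{claim}\label{cl2}
Let $j\le h-1$, and let $b+x_2+\cdots+x_j=y_1+\cdots+y_j$ be an equation between selected terms, where $b$ lies in a block of index greater than $h$.

{\rm(i)} Some $y_i$ is near $b$.

{\rm(ii)} If no $x_i$ is near $b$, then some $y_i$ has the same value as $b$.
\end{claim}

\begin{proof}
Suppose that no $y_i$ is near $b$, or that no $x_i$ is near $b$. In either case, at most $h-1$ of the terms other than $b$ are near $b$. Hence one of the $h$ blocks following the block of $b$ contains no term of the equation, and so does one of the $h$ blocks preceding it. Both of these blocks have positive index. Applying Claim~\ref{cl1} to them and subtracting, we see that the terms lying between them on the two sides are equal in number and in sum. All these terms are near $b$, and $b$ is one of them.

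In the first case the right side has no such term, which is a contradiction. This proves (i). In the second case $b$ is the only such term on the left. So there is exactly one on the right, and its value is that of $b$. This proves (ii).
\end{proof}

\begin{claim}\label{cl3}
Rule {\rm(R1)} is applied to every critical integer.
\end{claim}

\begin{proof}
Let $m$ be critical, with level in block $k$, and let $z_1,\ldots,z_{h-2}$ be the terms fixed in \eqref{eq6}. At most $h-2$ members of $D_k$ are near some $z_i$. Since $|D_k|=2h-1$, it is enough to prove that at most $h$ members of $D_k$ are obstructed.

Suppose that some $b'\in D_k$ is obstructed, and fix terms $f',y_1',\ldots,y_{h-2}'$ for it as in \eqref{eq7}. Let $b\ne b'$ be another obstructed member, with terms $f,y_1,\ldots,y_{h-2}$. Choose a cut $u\in[8hk+1,v_k]$ for the $3h-6$ terms $z_i,y_i,y_i'$. The terms $b,b',f,f'$ belong to $F_k$, and so they are low for this cut.

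By \eqref{eq6} and \eqref{eq7}, we have
\[
 z_1+\cdots+z_{h-2}+b+f+y_1+\cdots+y_{h-2}\equiv0\pmod{Q_u}.
\]
If no $y_i$ were high, there would be at most $h-2$ high terms here. Then case (b) of Lemma~\ref{lem4} would hold, with an empty right side, and the low terms would have sum $0$. This is impossible because $b>0$. Hence some $y_i$ is high.

We also have
\[
 b+f+y_1+\cdots+y_{h-2}\equiv b'+f'+y_1'+\cdots+y_{h-2}'\pmod{Q_u}.
\]
Each side has at most $h-2$ high terms, so case (b) of Lemma~\ref{lem4} holds. Since there is a high term, the low terms form an equation with the same number $j\le h-1$ of terms on each side. These terms belong to $W_k$ and have level less than $w_k$, so they are selected. By Claim~\ref{cl2}(i), one of $b',f',y_1',\ldots,y_{h-2}'$ is near $b$. It is not $b'$, because $D_k$ is separated. Each of the other $h-1$ terms is near at most one member of $D_k$. Thus there are at most $h-1$ possibilities for $b$, and at most $h$ obstructed members in all.
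\end{proof}

\begin{claim}\label{cl4}
Let block $k$ be active, let $D$ be the set of values of the terms of $D_k$, and put $n_k=Q_{w_k+2h}$. Then
\[
 n_k\notin(2h-2)(A\setminus D).
\]
\end{claim}

\begin{proof}
Suppose that $n_k$ is a sum of $2h-2$ selected terms whose values are not in $D$. A term of level $u\ge1$ is at least $Q_u$. Hence all these terms have level at most $w_k+2h$, and none of them lies after block $k$.

Choose a cut $u\in[w_k+1,w_k+2h]$ for these terms. Their sum is divisible by $Q_u$, so Lemma~\ref{lem4} applies with an empty right side. Case (b) would give $n_k=0$. Hence (a) holds, and $\ell$ of the terms are high and have sum congruent to $s_1$ modulo $Q_{w_k}$. The term of type $(\ell,1,s_1)$ among them was selected for an integer $m$ with level in $[w_k,8h(k+1)-1]$.

If $\ell=h$, then $s_1=m$ and (R2) was applied to $m$. But the remaining $h-2$ terms belong to $W_k$ and satisfy \eqref{eq6}. So $m$ is critical, contrary to Claim~\ref{cl3}.

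Thus $\ell=h-1$. Then (R1) was applied to $m$, and $s_1=m-b$ for an available $b\in D_k$. Let $z_1,\ldots,z_{h-2}$ be the terms fixed for $m$, and let $y_1,\ldots,y_{h-1}$ be the remaining terms in the representation of $n_k$. Then
\[
 m-b+y_1+\cdots+y_{h-1}\equiv0\pmod{Q_{w_k}}.
\]
Comparing this with \eqref{eq6}, we obtain
\begin{equation}\label{eq9}
 b+z_1+\cdots+z_{h-2}\equiv y_1+\cdots+y_{h-1}\pmod{Q_{w_k}}.
\end{equation}
Choose a cut $u'\in[v_k+1,w_k]$ for the terms of \eqref{eq9}, and apply Lemma~\ref{lem4} once more.

Suppose that (a) holds. Since $b$ is low, the left side has at most $h-2$ high terms. So $y_1,\ldots,y_{h-1}$ are short and high, and therefore they lie in block $k$. One of them has a type $(h-1,1,s)$ with
\[
 s\equiv y_1+\cdots+y_{h-1}\equiv b+z_1+\cdots+z_{h-2}\pmod{Q_{v_k}}.
\]
Since $b\in F_k$, this contradicts \eqref{eq8}.

Suppose that (b) holds. The low terms of \eqref{eq9} are selected, and they form an equation with the same number $j\le h-1$ of terms on each side. As $b$ is available, no $z_i$ is near $b$. By Claim~\ref{cl2}(ii), some $y_i$ has the same value as $b$. This contradicts the assumption that the value of $y_i$ is not in $D$.
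\end{proof}

Finally, let $B$ be an infinite subset of $A$. For each element of $B$, choose a selected term with that value. The levels of these terms are unbounded, since terms of bounded level have bounded values. Hence $2h-1$ of them form a separated set. Let $D\subseteq B$ be the set of their values, all of which are positive. The separated set equals $D_k$ for infinitely many $k$, and block $k$ is active for all sufficiently large such $k$. By Claim~\ref{cl4}, the corresponding integers $n_k$, which are distinct, are all missing from $(2h-2)(A\setminus D)$. Therefore $A\setminus D$ is not an asymptotic basis of order $2h-2$.

Theorem~\ref{thm1} is proved.

\section{Proof of Theorem~\ref{thm2}}

Let $D$ be a finite subset of $A$. We call an integer $y\ge0$ \emph{$D$-good} if
\[
 y+\beta\in(h+j)(A\setminus D)\qquad(0\le j\le h,\ \beta\in jD).
\]
If $y$ is $D$-good, then
\begin{equation}\label{eq10}
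 n\in2h(A\setminus D)\qquad\text{for every }n\ge y+n_0.
\end{equation}
Indeed, $n-y\in hA$, so $n-y=\beta+\rho$ with $\beta\in jD$ and $\rho\in(h-j)(A\setminus D)$ for some $j$. Then $n=(y+\beta)+\rho$ is a sum of $(h+j)+(h-j)$ elements of $A\setminus D$.

Since $|A\cap[0,N]|^h\ge N-n_0$, the numbers
\[
 a(N)=|\{b\in A:N/2<b\le N\}|
\]
are unbounded. Choose an infinite set $\mathcal N$ of positive integers along which $a(N)\to\infty$.

We construct positive elements $b_1<b_2<\cdots$ of $A$, infinite sets $\mathcal N_i\subseteq\mathcal N$ and numbers $\delta_i>0$ such that the sets $B_i=\{b_1,\ldots,b_i\}$ satisfy the following conditions for all $i\ge0$.
\begin{itemize}
\item[(i)] Every integer $n\ge2n_0$ belongs to $2h(A\setminus B_i)$.
\item[(ii)] For every $N\in\mathcal N_i$, at least $\delta_iN$ integers $y\le N/4$ are $B_i$-good.
\end{itemize}
For $i=0$ we have $B_0=\varnothing$, and every $y\ge n_0$ is $B_0$-good. So we may take $\delta_0=1/5$ and let $\mathcal N_0$ consist of the sufficiently large members of $\mathcal N$.

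Suppose that (i) and (ii) hold for some $i\ge0$, and put $L=(i+2)^h$. For $0\le j\le h$ and $z\in(h+j)(A\setminus B_i)$, fix a representation $R_j(z)$ of $z$ as a sum of $h+j$ elements of $A\setminus B_i$. For $b\in A\setminus B_i$ and $N\ge1$, let $e_b(N)$ be the number of pairs $(j,z)$ with $z\le(h+1)N$ such that $b$ occurs in $R_j(z)$. Each representation has at most $2h$ summands, and hence
\[
 \sum_{b}e_b(N)\le2h(h+1)\bigl((h+1)N+1\bigr)\le4h(h+1)^2N.
\]
Call $b$ \emph{heavy at $N$} if $e_b(N)>\delta_iN/(2L)$. For each $N$, the number of elements which are heavy at $N$ is at most
\[
 C=8h(h+1)^2L/\delta_i,
\]
and $C$ does not depend on $N$.

Let $N\in\mathcal N_i$, and let $b\in A\setminus B_i$ be an element which is not heavy at $N$. Suppose that all elements of $B_i\cup\{b\}$ are at most $N$. We show that
\begin{equation}\label{eq11}
 |\{y\le N/4:y\text{ is }(B_i\cup\{b\})\text{-good}\}|\ge\delta_iN/2.
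\end{equation}
There are at most $L$ pairs $(j,\gamma)$ with $0\le j\le h$ and $\gamma\in j(B_i\cup\{b\})$. For such a pair, write $\gamma=\beta+tb$ with $0\le t\le j$ and $\beta\in(j-t)B_i$. If $y\le N/4$ is $B_i$-good, then
\[
 y+\gamma=(y+\beta)+tb\in(h+j)(A\setminus B_i),\qquad y+\gamma\le(h+1)N.
\]
Thus $R_j(y+\gamma)$ is defined. For each pair $(j,\gamma)$, it contains $b$ for at most $e_b(N)$ values of $y$. Discarding these values removes at most $Le_b(N)\le\delta_iN/2$ integers in all, and every remaining $B_i$-good integer $y\le N/4$ is $(B_i\cup\{b\})$-good. Now \eqref{eq11} follows from (ii).

Choose $N\in\mathcal N_i$ so large that $N\ge4n_0$, $a(N)>2C$ and all elements of $B_i$ are less than $N/2$. For each $N'\in\mathcal N_i$ with $N'\ge N$, there is an element $b\in A$ with $N/2<b\le N$ which is heavy neither at $N$ nor at $N'$. There are only finitely many possibilities for $b$, so one of them serves for infinitely many $N'$. Let $b_{i+1}$ be this element, let $\mathcal N_{i+1}$ be the set of these $N'$, and put $\delta_{i+1}=\delta_i/2$. Applying \eqref{eq11} at each $N'\in\mathcal N_{i+1}$, we obtain (ii) for $i+1$.

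Applying \eqref{eq11} at $N$, we find a $B_{i+1}$-good integer $y\le N/4$. If $n\ge b_{i+1}$, then $n>N/2\ge y+n_0$, and \eqref{eq10} gives $n\in2h(A\setminus B_{i+1})$. If $2n_0\le n<b_{i+1}$, then the representation of $n$ given by (i) cannot contain $b_{i+1}$. Hence (i) also holds for $i+1$, and the construction continues.

Put $B=\{b_1,b_2,\ldots\}$. Given $n\ge2n_0$, choose $i$ with $b_{i+1}>n$. By (i), the integer $n$ is a sum of $2h$ elements of $A\setminus B_i$. These are at most $n$, so none of them belongs to $B$. Consequently $n\in2h(A\setminus B)$.

Theorem~\ref{thm2} is proved. Together with Theorem~\ref{thm1}, it gives Corollary~\ref{cor1}.

\begin{thebibliography}{99}

\bibitem{BGL} P.-Y. Bienvenu, B. Girard and T. H. L\^e, On additive bases in infinite abelian semigroups, arXiv:2002.03919.

\bibitem{Bloom} T. F. Bloom, Erd\H{o}s Problem \#881, \texttt{https://www.erdosproblems.com/881}.

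\bibitem{CP} J. Cassaigne and A. Plagne, Grekos' $S$ function has a linear growth, Proc. Amer. Math. Soc. 132 (2004), 2833--2840.

\bibitem{Chen} S.-Q. Chen, On a problem of Nathanson related to minimal asymptotic bases and maximal asymptotic nonbases, arXiv:2609.07361.

\bibitem{Erdos} P. Erd\H{o}s, Some of my new and almost new problems and results in combinatorial number theory, in: Number Theory (Eger, 1996), de Gruyter, Berlin, 1998, 169--180.

\bibitem{EN75} P. Erd\H{o}s and M. B. Nathanson, Oscillations of bases for the natural numbers, Proc. Amer. Math. Soc. 53 (1975), 253--258.

\bibitem{EN80} P. Erd\H{o}s and M. B. Nathanson, Minimal asymptotic bases for the natural numbers, J. Number Theory 12 (1980), 154--159.

\bibitem{Grekos} G. Grekos, Extremal problems about additive bases, Acta Math. Inform. Univ. Ostraviensis 6 (1998), 87--92.

\bibitem{GC} M. Guillabert and C. Camelo, Erd\H{o}s Problem \#881 has a negative answer at order 17, arXiv:2612.07791.

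\bibitem{Haight} J. A. Haight, Difference covers which have small $k$-sums for any $k$, Mathematika 20 (1973), 109--118.

\bibitem{LLP} V. Lambert, T. H. L\^e and A. Plagne, Additive bases in groups, arXiv:1508.02662.

\bibitem{Lee} Lee, Lean proof of the case $k=2$ of Erd\H{o}s Problem 881, 2026, as reported in \cite[Section 1]{Yan}.

\bibitem{Ruzsa} I. Z. Ruzsa, Many differences, few sums, Acta Math. Hungar. 120 (2008), 27--38; More differences than multiple sums, arXiv:1601.04146.

\bibitem{Yan} X.-H. Yan, Infinite deletions from asymptotic bases, arXiv:2612.11282.

\end{thebibliography}

\end{document}
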